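\documentclass{amsart}
\usepackage{amssymb,amsfonts,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Min}{Min}
\newcommand{\II}{\mathrm{II}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title[Submanifold inequalities under integral curvature bounds]{Fenchel--Willmore--Chen and Michael--Simon Inequalities under Critical Integral Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Fenchel--Willmore--Chen and Michael--Simon inequalities in complete $N$-manifolds with no pointwise curvature assumption. The constants are those known under nonnegative curvature, up to a remainder given by the scale-invariant Lorentz norm $L^{N/2,1}$ of the negative part of an intermediate Ricci curvature. This holds in every codimension below $N/2$. It fails above $N/2$, and it fails for every larger Lorentz space $L^{N/2,q}$. In all codimensions we obtain a local Michael--Simon inequality with the optimal integrability exponent.
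\end{abstract}

\maketitle

A closed submanifold $\Sigma^n$ of Euclidean space cannot have small mean curvature. Writing $\vec H=\frac1n\tr\II$, the theorems of Fenchel, Willmore and Chen (see \cite{Chen}) say that
\[
\int_\Sigma|\vec H|^n\ge|\mathbb S^n|.
\]
The Sobolev inequality of Michael--Simon \cite{MS} and Allard \cite{Allard} goes further. It allows a boundary, uses only the $L^1$ norm of $\vec H$, and contains the isoperimetric inequality for minimal submanifolds.

Both results have been carried over to curved ambient spaces. For the first, Agostiniani, Fogagnolo and Mazzieri \cite{AFM} treated hypersurfaces under $\Ric\ge0$. Ji--Kwong and Pan--Yi reached higher codimension under nonnegative intermediate Ricci curvature (see \cite{KLR,LW}), and Lee and Wei \cite{LW} allowed a weight. For the second, Hoffman and Spruck \cite{HS} assumed an upper curvature bound and a bound on the injectivity radius. Brendle \cite{Br} assumed nonnegative sectional curvature and obtained the sharp constant in codimension at most two. His hypothesis was relaxed by Ma--Wu \cite{MW} and then by Kwong--Lee--Ricci \cite{KLR}, who need only $\Ric_{n-1}\ge0$. There are versions for decaying lower curvature bounds \cite{DLL,KLR} and for slower volume growth \cite{IRV}. Deng \cite{Deng} proved an $L^2$ inequality for hypersurfaces under $\Ric\ge0$.

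All these hypotheses are pointwise. Comparison geometry under $L^p$ curvature bounds, with $p$ above the critical exponent, goes back to Gallot \cite{Gallot} and Petersen--Wei \cite{PW}. It includes tube estimates \cite{PSW,Chahine}, the ambient Sobolev inequality \cite{DWZ}, and a Willmore-type inequality for hypersurfaces due to Lee (see \cite{LW}). We know of no Michael--Simon inequality under an integral curvature bound. In this paper we prove one, together with the corresponding Fenchel--Willmore--Chen inequality, at the critical exponent and with the sharp leading constants.

Throughout, $M$ is a complete connected manifold of dimension $N=n+m\ge3$ with $n,m\ge1$, and $\omega_k$ is the volume of the unit ball in $\mathbb R^k$. Set
\[
\theta=\limsup_{R\to\infty}\frac{|B_R(x)|}{\omega_NR^N},
\]
which does not depend on $x$. For a unit vector $v$ and a $k$-plane $P\perp v$, let $\Ric_k(v,P)$ be the sum of the sectional curvatures $K(v,e_i)$ over an orthonormal basis of $P$. Define $\rho_k(x)$ as the least nonnegative number with $\Ric_k\ge-k\rho_k(x)$ at $x$. These functions are continuous and $\rho_1\ge\dots\ge\rho_{N-1}$. We measure them by the Lorentz norms
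\[
\|\rho\|_{L^{p,q}}=\Big(\int_0^\infty\big(\lambda\,|\{\rho>\lambda\}|^{1/p}\big)^q\,\frac{d\lambda}\lambda\Big)^{1/q}.
\]
For $p=N/2$ these do not change when the metric is scaled.

Our first theorem holds in the weighted setting of \cite{LW}. Given a smooth function $f$ on $M$, put
\begin{gather*}
\Ric^1_{k,f}(v,P)=\Ric_k(v,P)+\frac k{N-1}\nabla^2f(v,v)+\frac k{(N-1)^2}df(v)^2,\\
\vec H_f=\vec H+\frac{(\nabla f)^\perp}{N-1},\qquad d\mu_f=e^{-\frac{N+1}{N-1}f}d\mathrm{vol}.
\end{gather*}
Let $\rho_{k,f}$ be the least nonnegative function with $\Ric^1_{k,f}\ge-k\rho_{k,f}\,e^{-4f/(N-1)}$. Let $\theta_f(\Sigma)$ be the weighted volume ratio defined in \eqref{eq:thetaf}. It equals $\theta$ when $f=0$.

\begin{thm}\label{thm:FWC}
Let $m\le n$ and suppose that $\rho_{n,f}\in L^{N/2,1}(\mu_f)$. Then every closed immersed $\Sigma^n\subset M$ has $\theta_f(\Sigma)<\infty$ and
\[
\frac1{|\mathbb S^n|}\int_\Sigma e^f|\vec H_f|^n\ \ge\ \theta_f(\Sigma)-C(N)\,\theta_f(\Sigma)^{1-\frac2N}\|\rho_{n,f}\|_{L^{N/2,1}(\mu_f)}.
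\]
\end{thm}

When $\rho_{n,f}=0$ this is the inequality of \cite{LW} for $K=0$.

Our main result concerns a compact immersed $\Sigma^n$, possibly with boundary, and a positive smooth function $\phi$ on it. Write
\[
\mathcal I(\phi)=\int_\Sigma\sqrt{|\nabla\phi|^2+n^2\phi^2|\vec H|^2}+\int_{\partial\Sigma}\phi,
\qquad
\|\phi\|=\Big(\int_\Sigma\phi^{\frac n{n-1}}\Big)^{\frac{n-1}n}.
\]
Let $c_{n,m}=N\omega_N/(m\omega_m)$ for $m\ge2$ and $c_{n,1}=\omega_N/2$.

\begin{thm}\label{thm:MS}
Let $m<n$ and $0<\theta<\infty$, and put $\kappa=\theta^{-2/N}\|\rho_{n-1}\|_{L^{N/2,1}}$. Then for all $\Sigma$ and $\phi$,
\[
\mathcal I(\phi)\ \ge\ n\Big(c_{n,m}\,\theta\,\big(1-C(N)\kappa^{\frac N{N+2}}\big)_+\Big)^{\frac1n}\|\phi\|.
\]
\end{thm}

For $\kappa=0$ and $m\ge2$ this is the inequality of \cite{Br,KLR} with the same constant. That constant is sharp for $m=2$, where $c_{n,2}=\omega_n$.

\begin{cor}
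Let $0<\theta<\infty$. There is $\varepsilon(N)>0$ with the following properties.
\begin{enumerate}
\item If $m\le n$ and $\|\rho_n\|_{L^{N/2,1}}\le\varepsilon\,\theta^{2/N}$, then $M$ has no closed minimal submanifold of dimension $n$.
\item If $m<n$ and $\|\rho_{n-1}\|_{L^{N/2,1}}\le\varepsilon\,\theta^{2/N}$, then every compact minimal $\Sigma^n$ satisfies $|\partial\Sigma|\ge n(c_{n,m}\theta/2)^{1/n}|\Sigma|^{(n-1)/n}$.
\end{enumerate}
\end{cor}

The next theorem covers every codimension and makes no assumption at infinity.

\begin{thm}\label{thm:local}
Let $n\ge2$ and $p\ge\max\{m,N/2\}$, with strict inequality if $m=n$. For $R>0$ set
\[
\theta_R=\inf_{x\in\Sigma}\frac{|B_R(x)|}{\omega_NR^N},\qquad
k_R=\sup_{x\in\Sigma}\frac{R^2\|\rho_{n-1}\|_{L^{p,1}(B_{2R}(x))}}{|B_R(x)|^{1/p}}.
\]
Then
\[
\mathcal I(\phi)\ \ge\ n\bigg[\Big(c_{n,m}\,\theta_R\big(1-C(N,p)\,k_R^{\frac p{p+1}}\big)_+\Big)^{\frac1n}-\frac1R\Big(\frac{N|\Sigma|}m\Big)^{\frac1n}\bigg]\|\phi\|.
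\]
\end{thm}

\begin{rem}
If $k_R$ is small and $|\Sigma|$ is a small multiple of $\theta_RR^n$, the last term is absorbed. This gives an inequality of Hoffman--Spruck type without an upper curvature bound or an injectivity radius bound. On a set of finite volume $L^{p'}\subset L^{p,1}$ for $p'>p$, so the theorem applies under the usual $L^{p'}$ bounds for all $p'>\max\{m,N/2\}$.
\end{rem}

The function spaces and the restrictions on the codimension are forced, apart from the borderline case noted in Remark~\ref{rem:open}.

\begin{thm}\label{thm:opt}
Let $\varepsilon>0$.
\begin{enumerate}
\item For every $q>1$ there is a complete $M^N$ with $\theta=2$ and $\|\rho_1\|_{L^{N/2,q}}<\varepsilon$ that contains a closed totally geodesic $n$-sphere.
\item For $1\le p<m$ there is a metric on $\mathbb R^N$, Euclidean outside a compact set, with $\|\rho_1\|_{L^{p,1}}<\varepsilon$ and a closed minimal $n$-sphere.
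\end{enumerate}
Hence Theorems~\ref{thm:FWC} and~\ref{thm:MS} fail for $m>n$, and they fail with $L^{N/2,q}$ in place of $L^{N/2,1}$. Theorem~\ref{thm:local} fails for $1\le p<\max\{m,N/2\}$.
\end{thm}

\begin{rem}\label{rem:open}
Two questions are not settled here. One is whether Theorem~\ref{thm:MS} holds for $m=n$. The other is whether $\rho_{n-1}$ can be replaced by $\rho_n$, at the price of a worse constant. This contains the $L^1$ problem for hypersurfaces under $\Ric\ge0$ that is left open in \cite{Deng}.
\end{rem}

The proofs use the method of Heintze--Karcher \cite{HK} and Brendle's form of the Alexandrov--Bakelman--Pucci (ABP) method \cite{Br}. As in \cite{PW}, the curvature met by a family of geodesics is estimated by the volume that the family fills. The new ingredient is Proposition~\ref{prop:key}, which does this at the critical exponent by following each geodesic backwards up to a stopping time. For the Sobolev inequality we use the cost $\sigma d$ for a range of speeds $\sigma$. The resulting geodesics are disjoint both at fixed speed and at fixed time, and each property controls one of the two error terms.

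\section{Proof of Theorem~\ref{thm:FWC}}

\subsection{Hessian comparison}
Given a continuous function $\rho(t)\ge0$ and a number $a\ge0$, let $w$ and $w_0$ solve $w''=\rho w$ with
\begin{equation}\label{eq:w}
w(0)=1,\quad w'(0)=a,\qquad w_0(0)=0,\quad w_0'(0)=1.
\end{equation}
Then $w\ge1+at$ and $w_0\ge t$. Since $ww_0'-w'w_0=1$, the ratio $w/w_0$ is decreasing. The following is a variable-curvature form of the scalar Riccati argument in \cite{KLR}.

\begin{lem}\label{lem:ric}
Let $S(t)$ be a symmetric solution of $S'+S^2+\RR=0$ on $(0,T)$, acting on a Euclidean space $P\oplus P^\perp$ with $\dim P=j\ge0$ and $\dim P^\perp=k\ge0$. Suppose that $\tr_P\RR\ge-j\rho$ and $\tr\RR\ge-(j+k)\rho$. Suppose also that $\limsup_{t\to0}\tr_PS\le ja$ and $\tr S\le O(1/t)$ as $t\to0$. Then
\[
\tr S\le j\,\frac{w'}w+k\,\frac{w_0'}{w_0}.
\]
\end{lem}

\begin{proof}
The functions $\alpha=w'/w$ and $\beta=w_0'/w_0$ solve $\alpha'=\rho-\alpha^2$ and $\beta'=\rho-\beta^2$, and $\alpha\le\beta$. Put $y_1=\tr_PS-j\alpha$ and $y=\tr S-j\alpha-k\beta$. From $(S-\alpha)^2\ge0$ and $(S-\beta)^2\ge0$ we get
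\[
\tr_PS^2\ge j\alpha^2+2\alpha y_1,\qquad \tr_{P^\perp}S^2\ge k\beta^2+2\beta(y-y_1).
\]
Hence $y_1'\le-2\alpha y_1$, so $w^2y_1$ is nonincreasing and $y_1\le0$. It follows that
\[
y'\le-2\beta y+2(\beta-\alpha)y_1\le-2\beta y.
\]
So $w_0^2y$ is nonincreasing. Its upper limit at $0$ is at most $0$, and therefore $y\le0$.
\end{proof}

\subsection{Curvature along a family of geodesics}
In the next statement $w_0$ is as in \eqref{eq:w}, while $w$ may have any nonnegative initial data.

\begin{prop}\label{prop:key}
Let $n,m\ge1$, $N=n+m$ and $p\ge\max\{m,N/2\}$. Let $\mu$ be a Borel measure on an open set $U\subset M$, and let $\rho\ge0$ be continuous on $U$. Let $(\mathcal D,\nu)$ be a finite measure space that indexes a measurable family of curves $\gamma:[0,T]\to U$ with $0<T=T(\gamma)\le R$. Suppose that each curve carries a nonzero solution $w$ of $w''=\rho(\gamma)w$ with $w(0),w'(0)\ge0$. Put
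\[
W=w^nw_0^{m-1},\qquad e=1-\frac{w(0)+Tw'(0)}{w(T)}.
\]
Assume that for every Borel set $E\subset U$,
\begin{equation}\label{eq:occ}
\int_{\mathcal D}\int_0^T\frac{W(s)}{W(T)}\one_E(\gamma(s))\,ds\,d\nu\le R\,\mu(E).
\end{equation}
Then
\[
\int_{\mathcal D}e\,d\nu\le C(N)\,R^2\,\|\rho\|_{L^{p,1}(U,\mu)}\,\nu(\mathcal D)^{1-\frac1p}.
\]
\end{prop}

\begin{proof}
Fix a curve and put $q(s)=w(s)/w(T)$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
e=\int_0^T(T-s)\rho(\gamma(s))q(s)\,ds\in[0,1].
\end{equation}
Let $s_0\in[0,T)$ be the least number for which the same integral over $[s_0,T]$ is at most $\frac12$. Then
\begin{equation}\label{eq:stop}
e\le2\int_{s_0}^T(T-s)\rho(\gamma(s))q(s)\,ds.
\end{equation}

We first show that on $[s_0,T]$ the function $W$ behaves as it would in flat space. Let $\ell$ be the tangent line to $w$ at $s_0$. It is nonnegative and nondecreasing on $[s_0,T]$, and $\ell(T)\ge w(T)/2$ by the choice of $s_0$. Since $(w'\ell-w\ell')'=\rho w\ell\ge0$, the ratio $w/\ell$ is nondecreasing there. Hence $\ell\le w\le2\ell$. Put
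\[
L=T-s_0,\qquad r=\frac{s-s_0}L,\qquad Q=\frac{\ell(s)}{\ell(T)}.
\]
Then $Q$ is nondecreasing in $r$, with $r\le Q\le1$ and $Q/2\le q\le Q$.

We claim that $w_0(s)/w_0(T)\ge r/8$. This is clear if $w(0)=0$, since $w_0$ is then a multiple of $w$. Otherwise $w_0(s)=w(0)w(s)\int_0^sw^{-2}$, and
\[
\frac{\int_0^sw^{-2}}{\int_0^Tw^{-2}}\ge\frac{\int_{s_0}^sw^{-2}}{\int_{s_0}^Tw^{-2}}\ge\frac14\,\frac{\int_{s_0}^s\ell^{-2}}{\int_{s_0}^T\ell^{-2}}=\frac r{4Q}.
\]
Multiplying by $q\ge Q/2$ gives the claim. Therefore
\begin{equation}\label{eq:Wlow}
\frac{W(s)}{W(T)}\ge8^{-N}Q^nr^{m-1}\qquad\text{on }[s_0,T].
\end{equation}

The assumption on $p$ is used only in the next step. The function $V(r)=Q^nr^m$ is increasing. Since $p\ge m$ and $2p\ge N$, we have $Q^{p-n}r^{p-m}\le Q^{2p-N}\le1$, that is,
\[
Qr\le V^{1/p}.
\]
Let $\lambda>0$. The set $\{V\le\lambda\}$ is an interval $[0,r_1]$, and $\int_0^{r_1}Q\,dr\le Q(r_1)r_1\le\lambda^{1/p}$. Outside this interval,
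\[
Q\le V^{\frac1p-1}Q^nr^{m-1}\le\lambda^{\frac1p-1}Q^nr^{m-1}.
\]
By \eqref{eq:Wlow}, for any Borel set $E\subset U$,
\[
\int_{s_0}^T(T-s)q\,\one_E(\gamma)\,ds\le R^2\lambda^{\frac1p}+8^NR\,\lambda^{\frac1p-1}\int_0^T\frac{W(s)}{W(T)}\one_E(\gamma)\,ds.
\]
Integrate over $\mathcal D$, use \eqref{eq:occ}, and let $\lambda\downarrow\mu(E)/\nu(\mathcal D)$. This gives
\[
\int_{\mathcal D}\int_{s_0}^T(T-s)q\,\one_E(\gamma)\,ds\,d\nu\le(1+8^N)R^2\mu(E)^{\frac1p}\nu(\mathcal D)^{1-\frac1p}.
\]
Finally take $E=\{\rho>\tau\}$, integrate over $\tau>0$, and apply \eqref{eq:stop}.
\end{proof}

\subsection{Jacobian of the normal exponential map}
Let $\Sigma$ be closed and write $\varphi=f/(N-1)$ and $\rho=\rho_{n,f}$. For $(x,y)\in S^\perp\Sigma$ let $\gamma(t)=\exp_x(ty)$. Following \cite{WY,LW}, we reparametrize $\gamma$ by
\[
s=\int_0^te^{-2\varphi(\gamma(\tau))}\,d\tau.
\]
Let $s_{\rm cut}(x,y)$ be the value of $s$ at which $\gamma$ stops realizing the distance to $\Sigma$. Let $C_R(\Sigma)$ be the set of points reached with $0<s<\min\{R,s_{\rm cut}\}$, and define
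\begin{equation}\label{eq:thetaf}
\theta_f(\Sigma)=\limsup_{R\to\infty}\frac{\mu_f(C_R(\Sigma))}{\omega_NR^N}.
\end{equation}
If several pairs $(x,y)$ give the same vector in $TM$, we keep only one of them, by a Borel choice. Then $(x,y,s)$ parametrizes $C_R(\Sigma)$ injectively.

Let $J$ be the Jacobian of $(x,y,t)\mapsto\gamma(t)$. Let $S$ be the shape operator of the tube, viewed on $\gamma'^\perp$ in a parallel frame. Then $(\log J)'=\tr S$ and $S'+S^2+\RR=0$, where $\RR=R(\cdot,\gamma')\gamma'$. Primes here denote $t$-derivatives. In the coordinates $(x,y,s)$, the measure $\mu_f$ has density $J_f=e^{-f}J$. The operator $S_f=e^{2\varphi}(S-\varphi')$ satisfies
\[
\frac d{ds}\log J_f=\tr S_f,\qquad
\frac{dS_f}{ds}+S_f^2+e^{4\varphi}\big(\RR+\varphi''+\varphi'^2\big)=0.
\]
The trace of the last term over a $k$-plane is $e^{4\varphi}\Ric^1_{k,f}$, which is at least $-k\rho$ for $k\ge n$.

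Let $P=T_x\Sigma$. As $s\to0$ we have $\tr S_f=O(1/s)$, $J_f/s^{m-1}\to b$ and $\lim\tr_PS_f\le na$, where
\[
b=e^{-f(x)+2(m-1)\varphi(x)},\qquad a=e^{2\varphi(x)}\langle-\vec H_f,y\rangle_+.
\]
Define $w$ and $w_0$ by \eqref{eq:w} in the variable $s$, and put $W=w^nw_0^{m-1}$. Lemma~\ref{lem:ric} shows that
\begin{equation}\label{eq:mono}
J_f/W\ \text{ is nonincreasing in $s$, and }\ J_f\le bW.
\end{equation}

\subsection{Passing to the limit}
Fix $t_1<\infty$. Let $\mathcal D$ be the set of triples $(x,y,T)$ with $0<T<\min\{R,s_{\rm cut}\}$ and $t(T)<t_1$. Give it the finite measure $d\nu=J_f(T)\,dT\,dy\,dx$, and attach to each triple the curve $\gamma$ for $0\le s\le T$. By \eqref{eq:mono} we have $J_f(T)W(s)/W(T)\le J_f(s)$ for $s\le T$. Integrating first in $T$ and then using the injectivity of the coordinates, we obtain \eqref{eq:occ} with $\mu=\mu_f$.

Let $c$ be the solution of $c''=\rho c$ with $c(0)=1$ and $c'(0)=0$. Then $w=c+aw_0$ and $w_0=c\int_0^sc^{-2}\le sc$. Hence $w_0(T)/T\le w(T)/(1+aT)$, and so
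\[
\frac{T^{m-1}(1+aT)^n}{W(T)}\ge(1-e)^{N-1}\ge1-Ne.
\]
Multiply this by $J_f(T)\le bW(T)$ and integrate over $\mathcal D$. Since $m\le n$, Proposition~\ref{prop:key} applies with $p=N/2$, and we get
\[
\nu(\mathcal D)\le\int_{S^\perp\Sigma}\int_0^Rb\,T^{m-1}(1+aT)^n\,dT+CR^2\|\rho\|_{L^{N/2,1}(\mu_f)}\,\nu(\mathcal D)^{1-\frac2N}.
\]
This bounds $\nu(\mathcal D)$ independently of $t_1$. Letting $t_1\to\infty$, we see that the same inequality holds for $\mu_f(C_R(\Sigma))$.

Now $ba^n=e^f\langle-\vec H_f,y\rangle_+^n$, and for $v\in\mathbb R^m$ we have
\[
\int_{\mathbb S^{m-1}}\langle v,y\rangle_+^n\,dy=\frac{N\omega_N}{|\mathbb S^n|}\,|v|^n.
\]
Divide by $\omega_NR^N$ and let $R\to\infty$. This shows that $\theta_f(\Sigma)<\infty$ and proves Theorem~\ref{thm:FWC}.\qed

\section{Sobolev and Isoperimetric Inequalities}

We prove Theorems~\ref{thm:MS} and~\ref{thm:local} together. Write $\rho=\rho_{n-1}$, and let $p$ be as in Theorem~\ref{thm:local}. By summing over components we may assume that $\Sigma$ is connected.

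Choose $\lambda\ge0$ with $n\lambda\int_\Sigma\phi^{n/(n-1)}=\mathcal I(\phi)$. As in \cite{Br}, the Neumann problem
\[
\operatorname{div}(\phi\nabla u)=n\lambda\phi^{\frac n{n-1}}-\sqrt{|\nabla\phi|^2+n^2\phi^2|\vec H|^2}\ \text{ in }\Sigma,\qquad \partial_\eta u=1\ \text{ on }\partial\Sigma
\]
has a solution $u\in C^{2,\alpha}(\Sigma)$. Here $\eta$ is the outward conormal. For $y\in T_x^\perp\Sigma$ put
\[
\xi=\nabla u(x)+y,\qquad \sigma=|\xi|,\qquad \gamma(t)=\exp_x(t\xi),\qquad \mathcal A=\nabla^2u-\langle\II,y\rangle.
\]
If $\sigma\le1$, the equation and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:a}
\tr\mathcal A\le na,\qquad\text{where }a=\lambda\phi^{\frac1{n-1}}\text{ satisfies }\|a\|_{L^n(\Sigma)}=\frac{\mathcal I(\phi)}{n\|\phi\|}.
\end{equation}

\subsection{The contact set}
For $0<\sigma<1$ and $z\in M$, let $\Min(\sigma,z)$ be the compact set of minimum points of $u+\sigma d(\cdot,z)$ on $\Sigma$. It misses $\partial\Sigma$, because $\partial_\eta u>\sigma$. To break ties, embed $\Sigma$ in some Euclidean space and order it lexicographically.

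Call $(x,y,t)$, with $t>0$, a \emph{contact triple} if $0<\sigma<1$, the geodesic $\gamma$ is minimizing on $[0,t]$, and $x$ is the least element of $\Min(\sigma,\gamma(t))$. Let $T^*(x,y)$ be the supremum of such $t$, or $0$ if there is none. Define
\[
\mathcal C=\{(x,y,t):0<t<T^*(x,y)\},\qquad \Psi(x,y,t)=(\sigma,\gamma(t)).
\]
The set $\mathcal C$ is Borel and the map $\Psi$ is $C^1$ near it.

\begin{lem}\label{lem:contact}
Every point of $\mathcal C$ is a contact triple. Moreover:
\begin{enumerate}
\item $\Psi$ maps $\mathcal C$ injectively onto a subset of full measure in $(0,1)\times M$.
\item For each fixed $t$, the map $(x,y)\mapsto\gamma(t)$ is injective on $\{T^*>t\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(x,y,T)$ be a contact triple and let $t<T$. For every $x'\in\Sigma$,
\[
u(x')+\sigma d(x',\gamma(t))\ge u(x')+\sigma d(x',\gamma(T))-\sigma^2(T-t)\ge u(x)+\sigma^2t.
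\]
Thus $x\in\Min(\sigma,\gamma(t))\subset\Min(\sigma,\gamma(T))$, so $(x,y,t)$ is a contact triple.

(1) On $\mathcal C$ the pair $(\sigma,z)=\Psi(x,y,t)$ determines $x$, and hence $t=d(x,z)/\sigma$. It also determines $\gamma$, since $\gamma$ is minimizing beyond $z$. Conversely, given $\sigma$ and $z\notin\Sigma$, join the least element $x$ of $\Min(\sigma,z)$ to $z$ by a minimizing geodesic of speed $\sigma$. By the first variation formula its initial velocity has tangential part $\nabla u(x)$, so we obtain a contact triple. The triples with $t=T^*$ form a null set, and so does their image under $\Psi$.

(2) Suppose that $(x,y,t)$ and $(x',y',t)$ in $\mathcal C$ reach the same point, with speeds $\sigma$ and $\sigma'$. Then
\[
u(x)+\sigma^2t\le u(x')+\sigma\sigma't,\qquad u(x')+\sigma'^2t\le u(x)+\sigma\sigma't.
\]
Adding these gives $(\sigma-\sigma')^2\le0$. Now apply (1).
\end{proof}

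\subsection{Jacobian estimates}
Fix $(x,y)$ with $T^*>0$ and work in a parallel frame along $\gamma$. Put $v=\gamma'/\sigma$, $P=T_x\Sigma$ and $\RR=R(\cdot,\gamma')\gamma'$. The differential of $(x,y)\mapsto\gamma(t)$ is a matrix $Y(t)$ of Jacobi fields. With respect to $P\oplus P^\perp$,
\[
Y(0)=\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad Y'(0)=\begin{pmatrix}\mathcal A&0\\ *&I\end{pmatrix}.
\]
Define $w$ and $w_0$ by \eqref{eq:w}, with the coefficient $\sigma^2\rho(\gamma(t))$ and with $a=a(x)$.

\begin{lem}\label{lem:jac}
Let $J=\det Y$, and let $\hat J$ be the absolute value of the Jacobian of $\Psi$. On $(0,T^*)$ the following hold.
\begin{enumerate}
\item $J/(w^nw_0^m)$ is positive, nonincreasing and at most $1$.
\item $\hat J\le\sigma J/t$.
\item $\hat J/w_0^{N-1}$ is nonincreasing.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t<T^*$. The second variation of $u+\sigma\cdot\text{length}$ gives
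\begin{equation}\label{eq:second}
\mathcal A(Z(0),Z(0))+\int_0^t\big(|Z'|^2-\langle Z',v\rangle^2-\langle\RR Z,Z\rangle\big)\ge0
\end{equation}
for every piecewise smooth field $Z$ with $Z(0)\in P$ and $Z(t)=0$. Adding to $Z$ a multiple of $v$ that vanishes at $0$ does not change the left side. So \eqref{eq:second} also holds when $Z(t)$ is a multiple of $v$. On the other hand, for a Jacobi field $Z=Y\zeta$, integration by parts gives
\begin{equation}\label{eq:parts}
\mathcal A(Z(0),Z(0))+\int_0^t\big(|Z'|^2-\langle\RR Z,Z\rangle\big)=\langle Z'(t),Z(t)\rangle.
\end{equation}
By \eqref{eq:second}, the index form on the left of \eqref{eq:parts} is nonnegative on fields vanishing at the endpoint. If $Y(t)\zeta=0$, the extension of $Z$ by zero to a slightly longer interval lies in the kernel of that form. It is then $C^1$, so $\zeta=0$. Thus $Y$ is invertible, and $S=Y'Y^{-1}$ is a symmetric solution of $S'+S^2+\RR=0$. The initial conditions give $J/t^m\to1$, $\tr_PS\to\tr\mathcal A$ and $S=O(1/t)$ as $t\to0$.

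(1) We use an observation from \cite{KLR}. Choose an orthonormal basis of $P$ with $e_2,\dots,e_n\perp v$, and let $P'$ be the span of these $n-1$ vectors. Write $e_1=\sin\alpha\,v+\cos\alpha\,e$ with $e$ a unit vector orthogonal to $v$ and $P'$. Then
\[
\tr_P\RR=\sigma^2\big(\sin^2\alpha\,\Ric_{n-1}(v,P')+\cos^2\alpha\,\Ric_n(v,P'\oplus\mathbb Re)\big)\ge-n\sigma^2\rho.
\]
Also $\tr\RR\ge-(N-1)\sigma^2\rho$. Since $(\log J)'=\tr S$, the claim follows from Lemma~\ref{lem:ric} and \eqref{eq:a}.

(2) Put $h=\langle Sv,v\rangle$. Taking $Z(t)=v$ in \eqref{eq:second} and \eqref{eq:parts} shows that $h\ge0$. Since $\RR v=0$, we have $h'=-|Sv|^2\le-h^2$, so $h\le1/t$. The differential of $\sigma$ is the constant row vector $v^TY'$. Hence
\[
\hat J=\left|\det\begin{pmatrix}v^TY'&0\\Y&\sigma v\end{pmatrix}\right|=\sigma hJ\le\frac{\sigma J}t.
\]

(3) Since $h$ is nonincreasing, it suffices to work on the initial interval where $h>0$. There we set $\tilde S=S-h^{-1}Sv\otimes Sv$, so that $\tilde Sv=0$. Using $(Sv)'=-S^2v$ and $h'=-|Sv|^2$, one finds
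\[
\tilde S'+\tilde S^2+\RR=0,\qquad(\log\hat J)'=\tr S-\frac{|Sv|^2}h=\tr\tilde S.
\]
Moreover $\tr\tilde S\le\tr S=O(1/t)$. Apply Lemma~\ref{lem:ric} on $v^\perp$ with $j=0$ and $k=N-1$.
\end{proof}

\subsection{The two error terms}
Let $x_0$ be a minimum point of $u$. Fix $R>0$ and $0\le\sigma_0<1$, and define
\begin{gather*}
\mathcal D=\{(x,y,T)\in\mathcal C:\ \sigma>\sigma_0,\ \gamma(T)\in B_R(x_0)\},\\
d\nu=\sigma^{N-1}\hat J(T)\,dT\,dy\,dx.
\end{gather*}
By Lemma~\ref{lem:contact}(1) and the area formula,
\begin{equation}\label{eq:mass}
\nu(\mathcal D)=\frac{1-\sigma_0^N}N\,|B_R(x_0)|.
\end{equation}
On $\mathcal D$ we have $u(x)+\sigma d(x,\gamma(T))\le u(x_0)+\sigma d(x_0,\gamma(T))$ and $u(x)\ge u(x_0)$. So $\sigma T<R$, and $\gamma([0,T])$ lies in $U=B_{2R}(x_0)$. Put
\[
e_0=1-\frac T{w_0(T)},\qquad e=1-\frac{1+aT}{w(T)},\qquad
\mathcal E=R^2\|\rho\|_{L^{p,1}(U)}\,\nu(\mathcal D)^{1-\frac1p}.
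\]

\begin{lem}\label{lem:e0}
$\int_{\mathcal D}e_0\,d\nu\le C\mathcal E$.
\end{lem}

\begin{proof}
Parametrize each $\gamma$ by arclength $s=\sigma t$. We apply Proposition~\ref{prop:key} with the pair $(N-1,1)$ in place of $(n,m)$, and with the solution $s\mapsto w_0(s/\sigma)$. The error function of the proposition is then $e_0$. To check \eqref{eq:occ}, use Lemma~\ref{lem:jac}(3) and $\sigma T<R$, followed by Lemma~\ref{lem:contact}(1):
\[
\int_{\mathcal D}\int_0^T\Big(\frac{w_0(t)}{w_0(T)}\Big)^{N-1}\one_E(\gamma(t))\,\sigma\,dt\,d\nu
\le R\int_{\mathcal C}\sigma^{N-1}\hat J(t)\one_E(\gamma(t))\le R|E|.\qedhere
\]
\end{proof}

The error $e$ cannot be treated in the same way. When $\gamma$ leaves $\Sigma$ almost tangentially, $\hat J$ may be much smaller near $t=0$ than the model predicts. We use $J$ and injectivity at fixed time instead.

\begin{lem}\label{lem:e}
Let $\mathcal G=\mathcal D\cap\{e_0\le\frac12\}$. Then $\int_{\mathcal G}e\,d\nu\le C\mathcal E$.
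\end{lem}

\begin{proof}
For fixed $T$, let $\nu_T$ be the measure $\sigma^{N-1}\hat J(T)\,dy\,dx$ on the slice of $\mathcal G$, and let $M_T$ be its mass. Then $\int M_T\,dT\le\nu(\mathcal D)$, and we need only consider $T$ with $0<M_T<\infty$. By Lemma~\ref{lem:jac}(2) and $\sigma<\min\{1,R/T\}$, the density of $\nu_T$ is at most $\Lambda_TJ(T)$, where
\[
\Lambda_T=T^{-1}\min\{1,R/T\}^N.
\]
For $0<r<1$ put $q(r)=w(rT)/w(T)$. On $\mathcal G$ we have $w_0(T)\le2T$, so
\[
1\ge q(r)\ge\frac{w_0(rT)}{w_0(T)}\ge\frac r2.
\]
By Lemma~\ref{lem:jac}(1), $q^n(r/2)^mJ(T)\le J(rT)$. Lemma~\ref{lem:contact}(2) at time $rT$ now gives, for every Borel set $E\subset U$,
\[
\int q(r)^n\one_E(\gamma(rT))\,d\nu_T\le2^mr^{-m}\Lambda_T|E|.
\]
Put $\chi=\Lambda_T|E|/M_T$. We estimate the first moment of $q$ in three ways: by $q\le1$, by H\"older's inequality, and by $q\le(2/r)^{n-1}q^n$. The result is
\[
\frac1{M_T}\int q(r)\one_E(\gamma(rT))\,d\nu_T\le C\min\big\{1,\ \chi^{1/n}r^{-m/n},\ \chi r^{1-N}\big\}.
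\]

We claim that the integral of this minimum over $0<r<1$ is at most $C\chi^{1/p}$. This is clear for $\chi\ge1$, so let $0<\chi<1$.
\begin{itemize}
\item If $m<n$, use the second entry for $r<\chi^{1/N}$ and the third for larger $r$. Both parts are at most $C\chi^{2/N}$.
\item If $m>n$, use the first entry for $r<\chi^{1/m}$ and the second for larger $r$. This gives $C\chi^{1/m}$.
\item If $m=n$, the same splitting gives $\chi^{1/m}(1+\log(1/\chi))$.
\end{itemize}
In each case the claim follows from the assumption on $p$.

As in \eqref{eq:taylor}, we have $e\le\min\{T,R\}^2\int_0^1\rho(\gamma(rT))q(r)\,dr$. Taking $E=U\cap\{\rho>\tau\}$ and integrating in $\tau$, we obtain
\[
\int e\,d\nu_T\le C\min\{T,R\}^2\Lambda_T^{1/p}M_T^{1-1/p}\|\rho\|_{L^{p,1}(U)}.
\]
Since $\int_0^\infty\min\{T,R\}^{2p}\Lambda_T\,dT=(\frac1{2p}+\frac1N)R^{2p}$, H\"older's inequality in $T$ finishes the proof.
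\end{proof}

\subsection{Conclusion}
Everywhere on $\mathcal D$ we have
\[
1\le(1-e)^n(1-e_0)^m+Ne_0+Ne\one_{\mathcal G}.
\]
By parts (1) and (2) of Lemma~\ref{lem:jac},
\[
(1-e)^n(1-e_0)^m\sigma^{N-1}\hat J(T)\le\sigma^NT^{m-1}(1+aT)^n.
\]
The substitution $\tau=\sigma T$ shows that
\[
\int_0^{R/\sigma}\sigma^NT^{m-1}(1+aT)^n\,dT=\int_0^R\tau^{m-1}(\sigma+a\tau)^n\,d\tau\le\int_0^R\tau^{m-1}(1+a\tau)^n\,d\tau.
\]
Put
\[
G=\int_\Sigma\int_0^R\tau^{m-1}(1+a\tau)^n\,d\tau\,dx,\qquad
k=\frac{R^2\|\rho\|_{L^{p,1}(U)}}{|B_R(x_0)|^{1/p}}.
\]
Let $F$ be an upper bound for the volume of the sets $\{y\in T_x^\perp\Sigma:\sigma_0<\sigma<1\}$. Combining the last three inequalities with \eqref{eq:mass} and Lemmas~\ref{lem:e0} and~\ref{lem:e}, we get
\begin{equation}\label{eq:main}
\frac{1-\sigma_0^N}N\,|B_R(x_0)|\,\Big(1-Ck\,(1-\sigma_0)^{-1/p}\Big)\le FG.
\end{equation}

If $m=1$, take $\sigma_0=0$ and $F=2$. If $m\ge2$, take $F=\frac m2\omega_m(1-\sigma_0^2)$ as in \cite{Br}, and note that
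\[
\frac{1-\sigma_0^N}N\ge\sigma_0^{N-2}\,\frac{1-\sigma_0^2}2.
\]
In this case choose $1-\sigma_0=k^{p/(p+1)}$ if $0<k<1$, and let $\sigma_0\to1$ if $k=0$. For all $m$ and $k$, \eqref{eq:main} then gives, with some $C\ge1$,
\[
c_{n,m}\frac{|B_R(x_0)|}{\omega_NR^N}\Big(1-Ck^{\frac p{p+1}}\Big)_+\le\frac{NG}{R^N}.
\]
By Minkowski's inequality and \eqref{eq:a},
\[
\Big(\frac{NG}{R^N}\Big)^{\frac1n}\le\frac1R\Big(\frac{N|\Sigma|}m\Big)^{\frac1n}+\frac{\mathcal I(\phi)}{n\|\phi\|}.
\]
This proves Theorem~\ref{thm:local}.

If $m<n$, we may take $p=N/2$. The point $x_0$ does not depend on $R$, so we can let $R\to\infty$ along a sequence with $|B_R(x_0)|/(\omega_NR^N)\to\theta$. Along it, $\limsup k\le\omega_N^{-2/N}\kappa$. This proves Theorem~\ref{thm:MS}.\qed

\section{Proof of Theorem~\ref{thm:opt}}

\subsection{The Lorentz index}
Since $L^{p,q}\subset L^{p,q'}$ continuously for $q<q'$, we may assume $1<q<N$. For small $\delta>0$ choose a smooth function $F$ with $0\le F'\le\delta$, such that $F(\tau)=\delta\tau$ for $\tau\le1/(2\delta)$ and $F(\tau)=1$ for $\tau\ge2/\delta$. Let $\psi$ be the even solution of
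\[
\psi''=\frac{F'(\log\psi)}{2\psi},\qquad\psi(0)=1,\quad\psi'(0)=0.
\]
Then $\psi'^2=F(\log\psi)\le1$. The metric $dr^2+\psi(r)^2g_{\mathbb S^{N-1}}$ on $\mathbb R\times\mathbb S^{N-1}$ is complete with two Euclidean ends, so $\theta=2$. The slice $\{r=0\}$ is totally geodesic, and hence so are its great $n$-spheres.

The sectional curvatures lie between $-\psi''/\psi$ and $(1-\psi'^2)/\psi^2\ge0$. Thus $\rho_1\le\delta\psi^{-2}$, and $\rho_1=0$ where $\log\psi\ge2/\delta$. For $0<\tau\le2/\delta$ we have $F(\tau)\ge\delta\tau/4$, and therefore
\[
|\{\log\psi<\tau\}|=2|\mathbb S^{N-1}|\int_0^\tau e^{Ns}F(s)^{-1/2}\,ds\le Ce^{N\tau}(\delta\tau)^{-1/2}.
\]
Substituting $\lambda=\delta e^{-2\tau}$ in the definition of the norm gives
\[
\|\rho_1\|_{L^{N/2,q}}^q\le C\int_0^{2/\delta}\delta^q(\delta\tau)^{-q/N}\,d\tau+C\delta^q\le C\delta^{q-1}.
\]
This tends to $0$ with $\delta$, which proves (1).

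\subsection{The codimension}
Let $\Sigma$ be the unit sphere of the first factor of $\mathbb R^N=\mathbb R^{n+1}\times\mathbb R^{m-1}$, and let $x'$ be the coordinate on that factor. Let $\zeta$ be a smooth cutoff that equals $1$ near $0$ and vanishes on $[1,\infty)$. For small $\delta$ put
\[
\psi=(1-|x'|)\,\zeta\big(\operatorname{dist}(x,\Sigma)/\delta\big).
\]
Then $\nabla\psi=\vec H$ on $\Sigma$, so $\Sigma$ is minimal for the metric $e^{2\psi}|dx|^2$. We have $|\psi|\le\delta$, $|\nabla\psi|\le C$ and $|\nabla^2\psi|\le C/\delta$. So the curvature is at most $C/\delta$, and it is supported in a set of volume at most $C\delta^m$. Hence
\[
\|\rho_1\|_{L^{p,1}}\le C\delta^{\frac mp-1},
\]
which tends to $0$ when $p<m$. This proves (2).

In both examples $\vec H=0$ and $\mathcal I(1)=0$, and every $\rho_k$ is at most $\rho_1$. Since $m>n$ means $N/2<m$, the assertions about Theorems~\ref{thm:FWC} and~\ref{thm:MS} follow.

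It remains to consider Theorem~\ref{thm:local}. If $p<m$, use the second example with $R$ large and then $\delta$ small. In that case $k_R$ and $|\Sigma|^{1/n}/R$ are arbitrarily small, while $\theta_R$ is close to $1$. If $p<N/2$, use the first example with $\delta$ fixed and let $R\to\infty$. Then $\theta_R\to2$ and $k_R=O(R^{2-N/p})\to0$. In either case the inequality fails.\qed

\end{document}
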